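\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Fp}{\mathbb{F}_p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\numberwithin{equation}{section}

\begin{document}

\title[Cofinality via Fields of Invariants]{Cofinality of Galois Cohomology via Fields of Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p$, Bar-On and Efrat showed that every augmented $\Fp$-bilinear map $V\times V\to W$ embeds in the cup product $H^1(F)\times H^1(F)\to H^2(F)$ of some field $F$, with $W$ carried isomorphically onto $H^2(F)$.
We give a short proof of this theorem.
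It realizes all of $V$ in one step, using a field of invariants of the dual group of $V$, and then imposes the required relations by the same construction.
Apart from basic Galois theory and profinite cohomology, it needs only Hilbert's Theorem 90 and unique factorization of polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout this note $p$ is a prime.
Consider a field $F$ which contains a primitive $p$th root of unity, and denote by $H^i(F)$ the cohomology of its absolute Galois group $G_F$ with trivial coefficients $\Fp$.
The cup product $H^1(F)\times H^1(F)\to H^2(F)$ governs the whole algebra $\bigoplus_iH^i(F)$, by the Norm Residue Theorem, so one would like to know which constraints it obeys.
One constraint is the identity $\chi\cup((-1)_F+\chi)=0$, where $(-1)_F\in H^1(F)$ is the Kummer class of $-1$.
Abstracting it leads to the notion of an \textsl{augmented bilinear map} (see \S\ref{sec:bilinear}).
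Bar-On and Efrat proved that, up to embedding, there are no further constraints \cite[Th.\ 8.1]{BE}:

\begin{mainthm}[Bar-On--Efrat]
Every augmented $\Fp$-bilinear map $(V,W,b,\epsilon)$ admits a monomorphism
\[
(f_1,f_2)\colon(V,W,b,\epsilon)\to\bigl(H^1(F),H^2(F),\cup,(-1)_F\bigr)
\]
with $f_2$ bijective, for a suitable field $F$ containing a primitive $p$th root of unity.
\end{mainthm}

Here $V$ and $W$ may have arbitrary dimensions.
Our purpose is to give a simpler proof of this result; see Theorem \ref{thm:main}.

The proof in \cite{BE} begins by embedding $W$, using the cohomology of generalized power series fields, and then adjoins the vectors of $V$ one at a time.
Each new vector requires a transfinite tower of Amitsur's generic splitting fields \cite{Am}, along which five conditions are maintained.
Two applications of Zorn's lemma then exhaust $V$ and make $f_2$ surjective.

We reverse the direction of the map in degree $2$.
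That is, we first look for a field $K$ with an embedding $V\to H^1(K)$ and a linear map $\lambda\colon H^2(K)\to W$ which carries the cup product to $b$.
This takes no induction: $K$ is a field of invariants of the dual group of $V$, and its construction involves only $V$ and $\epsilon$.
We then pass to an extension $F$ of $K$ with $H^2(F)=H^2(K)/\Ker(\lambda)$.
Both steps come from a single statement about fields of invariants, Proposition \ref{prop:invariants}, each by a short cocycle computation.
The argument uses neither Amitsur's theorem, nor central simple algebras, nor power series fields, nor transfinite induction.
The standard facts on which it does rely are listed in \S\ref{sec:cohomology}.

The tools of \S\S\ref{sec:invariants}--\ref{sec:splitting} are variants of known ones, although we prove them in full.
The field in Proposition \ref{prop:invariants} is essentially the one used by Waterhouse \cite{Wa} to realize profinite groups as Galois groups.
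The factorization argument in its proof is standard for finite groups, in the work of Bogomolov \cite{Bo} and Saltman \cite{Sa} on Noether's problem; see also \cite{CT}.
Central extensions are used in that subject to impose relations on cup products (see e.g., \cite{Pe}), and related kernels are studied under the name of \textsl{negligible cohomology} (\cite{GM}, \cite{MS}).
Proposition \ref{prop:kernel} is a case of a theorem of Fein and Schacher \cite[Th.\ 1]{FS}, obtained there from generic splitting fields.
Finally, the tower in Proposition \ref{prop:quotient} follows Merkurjev's construction of fields with a prescribed Brauer group \cite{Me}; compare also \cite[Prop.\ 5.2]{BE}.
The contribution of this note is the direct passage from these tools to the Main Theorem, through Lemma \ref{lem:dual}, and the observation that one elementary construction serves for the entire proof.

\section{Augmented bilinear maps}
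\label{sec:bilinear}
Following \cite[\S2]{BE}, an \textsl{augmented $\Fp$-bilinear map} $(V,W,b,\epsilon)$ is a bilinear map $b\colon V\times V\to W$ of $\Fp$-linear spaces, together with a vector $\epsilon\in V$ such that
\[
2\epsilon=0\qquad\text{and}\qquad b(v,\epsilon+v)=0\ \text{ for all }v\in V.
\]
Thus $\epsilon\neq0$ can occur only for $p=2$.
Expanding $b(v+v',\epsilon+v+v')=0$ shows that $b(v,v')=-b(v',v)$.
A \textsl{monomorphism} into $(V',W',b',\epsilon')$ is a pair of injective linear maps $f_1\colon V\to V'$, $f_2\colon W\to W'$ with $f_1(\epsilon)=\epsilon'$ and $b'(f_1(v),f_1(v'))=f_2(b(v,v'))$ for all $v,v'\in V$.

We also write $b$ for the induced linear map $V\otimes V\to W$, and call $(V,W,b,\epsilon)$ \textsl{surjective} when this map is onto.

\begin{lem}
\label{lem:surjective}
Every augmented $\Fp$-bilinear map $(V,W,b,\epsilon)$ has a monomorphism of the form $(f_1,\mathrm{id}_W)$ into a surjective one.
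\end{lem}
\begin{proof}
Embed $V$ in $V\oplus W\oplus\Fp$, with the distinguished vector $(\epsilon,0,0)$ and the bilinear map
\[
\bigl((v,w,a),(v',w',a')\bigr)\mapsto b(v,v')+aw'-a'w.\qedhere
\]
\end{proof}

\section{Galois cohomology}
\label{sec:cohomology}
Let $\zeta=e^{2\pi i/p}$.
From now on all fields are extensions of $\mathbb{Q}(\zeta)$, and we identify $\Fp$ with $\mu_p=\langle\zeta\rangle$ via $a\mapsto\zeta^a$.
We write $\bar K$ for an algebraic closure of $K$, and $\Res_{L/K}\colon H^i(K)\to H^i(L)$ for the map induced by an arbitrary field extension $L/K$.

For a profinite group $G$ let $H^i(G)=H^i(G,\mu_p)$, where the action is trivial.
All modules are discrete and all cochains are continuous.
The coboundary of a $1$-cochain $h$ is
\[
(\partial h)(\sigma,\tau)=h(\sigma)\cdot\sigma(h(\tau))\cdot h(\sigma\tau)^{-1}.
\]
We shall use the following textbook facts.

\begin{enumerate}
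\item[(A)]
The map $H^2(K)\to H^2(G_K,\bar K^\times)$ is injective.
For a Galois extension $M/K$, so is $\Inf\colon H^2(\Gal(M/K),M^\times)\to H^2(G_K,\bar K^\times)$.
These follow from Hilbert's Theorem 90, by the Kummer sequence and the inflation-restriction sequence, respectively \cite[6.2.1 and 1.6.7]{NSW}.
\item[(B)]
If a $G$-module $P$ has a $\mathbb{Z}$-basis permuted by $G$, then $H^1(G,P)=0$.
Indeed, $P$ is a direct sum of modules $\mathbb{Z}[G/U]$ with $U$ open, and by Shapiro's lemma $H^1(G,\mathbb{Z}[G/U])=H^1(U,\mathbb{Z})=0$ \cite[1.6.4]{NSW}.
\item[(C)]
If $F$ is the union of fields $K_1\subseteq K_2\subseteq\cdots$, then $G_F=\varprojlim G_{K_n}$, and so $H^i(F)=\varinjlim H^i(K_n)$ \cite[1.5.1]{NSW}.
\end{enumerate}

\section{Fields of invariants}
\label{sec:invariants}
By an \textsl{action} of a profinite group on a field we mean an action by automorphisms which fix $\zeta$, such that every element of the field has an open stabilizer.
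It need not be faithful.

\begin{prop}
\label{prop:invariants}
Let a profinite group $G$ act on a field $E$.
There exist a field $L$ with $E\subseteq\bar L$ and a continuous epimorphism $\pi\colon G_L\to G$ such that:
\begin{enumerate}
\item[(i)]
every $\sigma\in G_L$ acts on $E$ as $\pi(\sigma)$ does;
\item[(ii)]
the maps $\pi^*\colon H^2(G)\to H^2(L)$ and $H^2(G)\to H^2(G,E^\times)$ have the same kernel.
\end{enumerate}
\end{prop}
\begin{proof}
Let $X$ be the disjoint union of the $G$-sets $G/U$, where $U$ ranges over the open normal subgroups of $G$.
Let $M=E(X)$ be the rational function field with $X$ as its set of variables.
Then $G$ acts on $M$, through both the coefficients and the variables.
This action is faithful and has open stabilizers.
We set $L=M^G$.

Since all orbits are finite, $M/L$ is a Galois extension.
The map $G\to\Gal(M/L)$ is continuous and injective.
Its image is compact, hence closed, and has fixed field $L$.
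Therefore $G=\Gal(M/L)$, and restriction to $M$ is an epimorphism $\pi\colon G_L\to G$ satisfying (i).

By unique factorization in $E[X]$, the irreducible polynomials, taken up to scalars, form a $\mathbb{Z}$-basis of $M^\times/E^\times$.
It is permuted by $G$, so $H^1(G,M^\times/E^\times)=0$ by (B).
Hence the map $j$ in the commutative diagram
\[
\xymatrix{
H^2(G)\ar[r]\ar[d]_{\pi^*}&H^2(G,E^\times)\ar[r]^{j}&H^2(G,M^\times)\ar[d]^{\Inf}\\
H^2(L)\ar[rr]&&H^2(G_L,\bar L^\times)
}
\]
is injective.
By (A), so are $\Inf$ and the lower map, and (ii) follows.
\end{proof}

\section{Splitting fields}
\label{sec:splitting}
We first apply Proposition \ref{prop:invariants} to a central extension of $G_K$.

\begin{prop}
\label{prop:kernel}
For every field $K$ and subspace $N$ of $H^2(K)$ there is an extension $L/K$ such that $\Res_{L/K}$ is injective on $H^1(K)$ and has kernel $N$ on $H^2(K)$.
\end{prop}
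\begin{proof}
Represent each $\omega\in N$ by a cocycle $c_\omega\colon G_K\times G_K\to\mu_p$ which is normalized, i.e., $c_\omega(1,\sigma)=c_\omega(\sigma,1)=1$.
Together they form a continuous cocycle $c=(c_\omega)$ with values in the profinite group $Z=\prod_{\omega\in N}\mu_p$.
Let $G$ be the profinite group with underlying space $Z\times G_K$ and product
\[
(z,\sigma)(z',\tau)=(zz'c(\sigma,\tau),\sigma\tau).
\]
It acts on $\bar K$ through the projection $q\colon G\to G_K$.
Take $L$ and $\pi$ as in Proposition \ref{prop:invariants} for this action.
By (i), $K\subseteq L$ and the restriction map $G_L\to G_K$ is $q\circ\pi$.
This map is onto, so $\Res_{L/K}$ is injective on $H^1(K)$.

Now let $\alpha\in H^2(K)$ be represented by a normalized cocycle $a$.
By (ii), $\Res_{L/K}(\alpha)=0$ if and only if there is a cochain $h\colon G\to\bar K^\times$ with
\begin{equation}
\label{eq:split}
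a(q(g),q(g'))=(\partial h)(g,g')\qquad\text{for all }g,g'\in G.
\end{equation}
For $a=c_\omega$ we can take $h(z,\sigma)=z_\omega^{-1}$.
Thus $N$ lies in the kernel.

Conversely, assume (\ref{eq:split}), and put $\chi(z)=h(z,1)$ and $h_0(\sigma)=h(1,\sigma)$.
For $g=(z,1)$, equation (\ref{eq:split}) reads $h(gg')=\chi(z)h(g')$.
Hence $\chi$ is a continuous character of $Z$, and $h(z,\sigma)=\chi(z)h_0(\sigma)$.
Such a character has the form $\chi(z)=\prod_\omega z_\omega^{m_\omega}$, with almost all $m_\omega$ zero.
For $g=(1,\sigma)$ and $g'=(1,\tau)$, equation (\ref{eq:split}) now gives
\[
a\cdot\prod_\omega c_\omega^{m_\omega}=\partial h_0.
\]
By (A), $\alpha=-\sum_\omega m_\omega\omega\in N$.
\end{proof}

By iterating, we realize every quotient of $H^2(K)$.

\begin{prop}
\label{prop:quotient}
For every field $K$ and subspace $N$ of $H^2(K)$ there is an extension $F/K$ such that $\Res_{F/K}$ is injective on $H^1(K)$ and induces an isomorphism $H^2(K)/N\cong H^2(F)$.
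\end{prop}
\begin{proof}
Put $K_0=K$ and $N_0=N$.
For $n\geq1$, let $K_n$ be the field which Proposition \ref{prop:kernel} gives for $K_{n-1}$ and $N_{n-1}$.
Let $A_n$ be the image of $H^2(K)$ in $H^2(K_n)$, and choose $N_n$ with $H^2(K_n)=A_n\oplus N_n$.

Then $H^2(K)/N\cong A_1$.
For $n\geq1$, the map $\Res_{K_{n+1}/K_n}$ vanishes on $N_n$ and takes $A_n$ isomorphically onto $A_{n+1}$.
Moreover, all the restriction maps in degree $1$ are injective.
By (C), the field $F=\bigcup_nK_n$ is as required.
\end{proof}

\section{The dual group}
\label{sec:dual}
Given an augmented $\Fp$-bilinear map $(V,W,b,\epsilon)$, let $V^\vee=\Hom(V,\Fp)$ be the profinite dual of the discrete group $V$.
We regard vectors $v\in V$ as characters of $V^\vee$, and tensors $t\in V\otimes V$ as bilinear forms on $V^\vee$, where
\[
(v\otimes v')(\sigma,\tau)=v(\sigma)v'(\tau).
\]
Then $\zeta^t$ is a $2$-cocycle of $V^\vee$, and $\zeta^{v\otimes v'}$ represents $v\cup v'\in H^2(V^\vee)$.

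Let $\sigma\in V^\vee$ act on $\mathbb{C}$ as the identity if $\epsilon(\sigma)=0$, and as complex conjugation otherwise.
Since $\epsilon=0$ unless $p=2$, this is an action in the sense of \S\ref{sec:invariants}.

\begin{lem}
\label{lem:dual}
If $t\in V\otimes V$ and $\zeta^t=\partial h$ for a cochain $h\colon V^\vee\to\mathbb{C}^\times$, then $b(t)=0$.
\end{lem}
\begin{proof}
Take a basis $(v_i)$ of $V$, with coordinate functionals $\sigma_i\in V^\vee$.
Every $s\in V\otimes V$ equals the finite sum $\sum_{i,j}s(\sigma_i,\sigma_j)v_i\otimes v_j$.
As $b$ is skew-symmetric, it follows that
\begin{equation}
\label{eq:symmetric}
b(s)=\sum_is(\sigma_i,\sigma_i)\,b(v_i,v_i)\qquad\text{if the form $s$ is symmetric.}
\end{equation}

Case I: $\epsilon=0$.
The action is trivial, so $\partial h$ is symmetric, and therefore so is $t$.
Also $b(v_i,v_i)=0$ for all $i$.
By (\ref{eq:symmetric}), $b(t)=0$.

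\medskip

Case II: $\epsilon\neq0$.
Here $p=2$, and $h(0)=(\partial h)(0,0)=1$.
If $\epsilon(\sigma)=1$, then
\[
(-1)^{t(\sigma,\sigma)}=h(\sigma)\overline{h(\sigma)}>0,
\]
so $t(\sigma,\sigma)=0$.
Fix $\rho\in V^\vee$ with $\epsilon(\rho)=1$, and let $v=t(\cdot,\rho)+t(\rho,\cdot)\in V$.
If $\epsilon(\sigma)=0$, then $\epsilon(\sigma+\rho)=1$, so
\[
0=t(\sigma+\rho,\sigma+\rho)=t(\sigma,\sigma)+v(\sigma).
\]
For both values of $\epsilon(\sigma)$ we thus have $t(\sigma,\sigma)=v(\sigma)(\epsilon(\sigma)+v(\sigma))$ in $\mathbb{F}_2$.
This means that $s=t-v\otimes(\epsilon+v)$ vanishes on the diagonal.
As $p=2$, it is then symmetric, and (\ref{eq:symmetric}) gives $b(s)=0$.
Hence $b(t)=b(v,\epsilon+v)=0$.
\end{proof}

\section{The main result}
\label{sec:main}
We can now prove the Main Theorem, which we restate explicitly.

\begin{thm}
\label{thm:main}
For every augmented $\Fp$-bilinear map $(V,W,b,\epsilon)$ there are a field $F\supseteq\mathbb{Q}(\zeta)$, a linear injection $f_1\colon V\to H^1(F)$, and a linear isomorphism $f_2\colon W\to H^2(F)$, such that $f_1(\epsilon)=(-1)_F$ and
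\[
f_1(v)\cup f_1(v')=f_2(b(v,v'))\qquad\text{for all }v,v'\in V.
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:surjective}, we may assume that $b\colon V\otimes V\to W$ is onto.

Apply Proposition \ref{prop:invariants} to the action of $V^\vee$ on $\mathbb{C}$ from \S\ref{sec:dual}, to obtain a field $K$ and an epimorphism $\pi\colon G_K\to V^\vee$.
The linear map
\[
\varphi\colon V\to H^1(K),\qquad v\mapsto v\circ\pi,
\]
is injective, since $\pi$ is onto.
Furthermore, $\varphi(\epsilon)=(-1)_K$.
Indeed, for $p$ odd both sides vanish, and for $p=2$ Proposition \ref{prop:invariants}(i) shows that $\sigma\in G_K$ fixes $\sqrt{-1}$ exactly when $\epsilon(\pi(\sigma))=0$.

Consider the linear map
\[
\gamma\colon V\otimes V\to H^2(K),\qquad v\otimes v'\mapsto\varphi(v)\cup\varphi(v').
\]
It sends $t$ to $\pi^*[\zeta^t]$.
By Proposition \ref{prop:invariants}(ii) and Lemma \ref{lem:dual}, $\Ker(\gamma)\subseteq\Ker(b)$.
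Therefore $\gamma(t)\mapsto b(t)$ is a well-defined linear map from $\Img(\gamma)$ onto $W$.
We extend it to a linear map $\lambda\colon H^2(K)\to W$.

Finally, take $F$ as in Proposition \ref{prop:quotient}, with $N=\Ker(\lambda)$.
The maps $\lambda$ and $\Res_{F/K}\colon H^2(K)\to H^2(F)$ are surjective and have the same kernel.
Hence $\Res_{F/K}=f_2\circ\lambda$ for an isomorphism $f_2\colon W\to H^2(F)$.
The map $f_1=\Res_{F/K}\circ\varphi$ is injective, takes $\epsilon$ to $(-1)_F$, and satisfies
\[
f_1(v)\cup f_1(v')=\Res_{F/K}(\gamma(v\otimes v'))=f_2(\lambda(\gamma(v\otimes v')))=f_2(b(v,v')).\qedhere
\]
\end{proof}

\begin{thebibliography}{NSW08}

\bibitem[Ami55]{Am}
S.\,A. Amitsur, \emph{Generic splitting fields of central simple algebras}, Ann. of Math. (2) \textbf{62} (1955), 8--43.

\bibitem[BE26]{BE}
T. Bar-On and I. Efrat, \emph{Cofinality of Galois cohomology within purely quadratic graded algebras}, Doc. Math. (2026), DOI 10.4171/DM/1077. Statement numbers refer to arXiv:2505.20785.

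\bibitem[Bog87]{Bo}
F.\,A. Bogomolov, \emph{The Brauer group of quotient spaces of linear representations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987), 485--516.

\bibitem[CT14]{CT}
J.-L. Colliot-Th\'el\`ene, \emph{Groupe de Brauer non ramifi\'e de quotients par un groupe fini}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1457--1469.

\bibitem[FS81]{FS}
B. Fein and M. Schacher, \emph{Relative Brauer groups. I}, J. Reine Angew. Math. \textbf{321} (1981), 179--194.

\bibitem[GM22]{GM}
M. Gherman and A. Merkurjev, \emph{Negligible degree two cohomology of finite groups}, J. Algebra \textbf{611} (2022), 82--93.

\bibitem[Mer85]{Me}
A.\,S. Merkurjev, \emph{Divisible abelian groups are Brauer groups}, Uspekhi Mat. Nauk \textbf{40} (1985), no.~2, 213--214 (Russian); English translation in Doc. Math., Extra Volume in honour of A.\,S. Merkurjev (2015).

\bibitem[MS24]{MS}
A. Merkurjev and F. Scavia, \emph{Galois representations modulo $p$ that do not lift modulo $p^2$}, arXiv:2410.12560.

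\bibitem[NSW08]{NSW}
J. Neukirch, A. Schmidt, and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, Berlin, 2008.

\bibitem[Pey08]{Pe}
E. Peyre, \emph{Unramified cohomology of degree $3$ and Noether's problem}, Invent. Math. \textbf{171} (2008), 191--225.

\bibitem[Sal90]{Sa}
D.\,J. Saltman, \emph{Multiplicative field invariants and the Brauer group}, J. Algebra \textbf{133} (1990), 533--544.

\bibitem[Wat74]{Wa}
W.\,C. Waterhouse, \emph{Profinite groups are Galois groups}, Proc. Amer. Math. Soc. \textbf{42} (1974), 639--640.

\end{thebibliography}

\end{document}
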